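# On the long-time behavior of mean field game systems in the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean field game system in $\mathbb R^d$ with a quadratic Hamiltonian, the repulsive coupling $m^\theta$, a noise of intensity $\nu\ge 0$ and no confinement. The population spreads, so that there is no stationary state. We prove, for all $d\ge1$, $\theta>0$ and $\nu\ge0$, that the equilibrium is close to a self-similar solution at times $1\ll t\ll T$, with algebraic rates. The profile is of Barenblatt type if $\nu=0$ or $d\theta<2$. If $\nu>0$, it is a nonlinear ground state when $d\theta=2$ and a Gaussian when $d\theta>2$. Without noise, the rates are optimal up to an arbitrarily small loss in the exponents. We also show that, as $T\to\infty$, the equilibria converge to a limit which does not depend on the terminal condition. To our knowledge, convergence to a self-similar profile was previously proved only for $d=1$ and $\nu=0$.

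**Contents.** 1. Introduction. 2. Notation and assumptions. 3. The time dependent problem. 4. Estimates for connecting paths. 5. The infinite horizon problem. Appendix A. Exponential decays.

## 1. Introduction

Mean field games [LL, HMC] describe the equilibria of a large population of small agents. When the agents pay a quadratic price for moving and dislike crowded places, one is led to the system
$$
\begin{cases}
-\partial_t u-\nu\Delta u+\frac12|Du|^2=m^\theta &\text{in }(1,T)\times\mathbb R^d,\\
\partial_t m-\nu\Delta m-\operatorname{div}(mDu)=0&\text{in }(1,T)\times\mathbb R^d,\\
m(1)=m_0 .
\end{cases}\tag{1.1}
$$
The probability density $m(t)$ describes the population, $u$ is the value function of an agent and $-Du$ is the optimal drift. Time starts at $1$ only to lighten the formulas. The system is closed either by a terminal cost $u(T)=c_Tm(T)^\theta$ or, in the planning problem, by prescribing $m(T)$.

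On the torus, monotone systems of this kind have the turnpike property: away from the two ends of the time interval, the solution is exponentially close to a stationary one [CLLP, CP]. Related results are available with a confining drift [CCDE], with a common noise [CMY], for two populations [GKM] and for finitely many players [CZ]. In all these works the attractor is stationary.

In (1.1) nothing prevents the agents from moving apart, and the density tends to zero. Bonnemain, Gobron and Ullmo [BGU] argued on physical grounds that a scaling solution should then play the role of the stationary state. For $d=1$ and $\nu=0$, Cardaliaguet, Munoz and Porretta [CMP] exhibited compactly supported self-similar solutions and studied the growth of the support. In the same setting, Munoz [Mu] proved convergence to the self-similar profile by means of a Lyapunov functional. He also identified the limit $T\to\infty$ for part of the range of $\theta$, and left the higher dimensional case open. With noise, Cirant and Ghilli [CG] used the dispersion of the heat flow to build solutions for aggregating couplings, but we know of no description of the profile for (1.1).

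This paper determines the profile in every dimension, with or without noise. Repulsion spreads the population over distances $t^{2/(2+d\theta)}$ and noise over distances $t^{1/2}$. The faster mechanism selects a self-similar density
$$m_*(t,x)=t^{-d\alpha}\rho_*(x/t^\alpha),$$
and both mechanisms contribute when $\nu>0$ and $d\theta=2$. Theorem 3.2 states that
$$
\|m(t)-m_*(t)\|_{L^1}\le C\big(t^{-\kappa_1}+(t/T)^{\kappa_2}\big),\tag{1.2}
$$
with similar bounds for the Wasserstein distance and for the optimal drift. This is a turnpike estimate in the variable $\log t$. The initial density needs only a finite second moment and a finite $L^{1+\theta}$ norm. For $\nu=0$ one can take any $\kappa_1<\alpha$ and $\kappa_2<1-\alpha$, and these thresholds are optimal. Theorem 5.1 states that the equilibria converge as $T\to\infty$, at an algebraic rate, to an infinite horizon equilibrium determined by $m_0$ alone.

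The scheme of the proof comes from Cardaliaguet, Maillet and Yan [CMY], who build on [CLLP]. Lasry–Lions duality bounds a dissipation, integrated over a time interval, by terms at the two ends of the interval. A Gronwall lemma then turns this into exponential decay, with no compactness argument. We apply this scheme in the self-similar variables of [Mu], where two obstacles appear.

First, [CMY] controls the end terms through a Lipschitz bound on $u$, a lower bound on $m$ and Poincaré's inequality. This route is closed here, since $m$ may vanish. We control them instead by the cost of explicit paths which join a given density to the profile. Second, the rescaled problem carries a discount which is not small and may have either sign. The constants in the cost of these paths therefore matter, and we compute them by displacement convexity.

Several tools are borrowed. The energy $G$ below is the relative entropy of the porous medium equation [CT, Ot]. The time-symmetric form of the action is classical for Schrödinger bridges [CGP], for which functional inequalities are known to give turnpike estimates [BCGL]. The argument for regularity in time follows [PS].

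Our results concern the density and the optimal drift where the density is positive. We do not study the free boundary or the values of $u$ in the vacuum, on which the one dimensional theory gives finer information. For $\nu>0$ we make no attempt to optimize the exponents.

*Organization of the paper.* Section 2 contains the notation and the profiles. In Section 3 we prove (1.2), using connecting paths which are built in Section 4. Section 5 deals with the limit $T\to\infty$. The two Gronwall lemmas are in the appendix.

## 2. Notation and assumptions

All measures belong to the set $\mathcal P_2$ of probability measures on $\mathbb R^d$ with finite second moment, endowed with the Wasserstein distance $W_2$. We identify a measure with its density when it has one. Let $F(s)=s^{1+\theta}/(1+\theta)$ and $q=(1+\theta)/2$. We set
$$
\mathcal F(m)=\int F(m),\quad \mathcal V(m)=\int|x|^2m,\quad \mathcal S(m)=\int m\log m,\quad \mathcal I(m)=\int m|D\log m|^2,
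$$
with the value $+\infty$ when the required density or derivative does not exist, and $\mathcal N=\mathcal V+\mathcal F$. We also use the relative quantities
$$
\mathcal H(m|n)=\int m\log\frac mn,\quad \mathcal I(m|n)=\int m\Big|D\log\frac mn\Big|^2,\quad \mathcal B(m|n)=\int \big(F(m)-F(n)-n^\theta(m-n)\big).
$$
Terms with a factor $\nu$ are omitted when $\nu=0$.

Comparison with Gaussians and Jensen's inequality give
$$
-C\log(2+\mathcal V(m))\le\mathcal S(m)\le\theta^{-1}\log\big((1+\theta)\mathcal F(m)\big).\tag{2.1}
$$
The following inequalities hold at the level of the integrands, by homogeneity:
$$
\mathcal B(m|n)\ge c\|m^q-n^q\|_2^2,\qquad \frac{\mathcal F(m)+\mathcal F(n)}2-\mathcal F\Big(\frac{m+n}2\Big)\ge c\|m^q-n^q\|_2^2.\tag{2.2}
$$
Let $\Gamma_a$ be the kernel of $e^{a\Delta}$. The map $r\mapsto\mathcal I(m*\Gamma_r)$ is nonincreasing, and de Bruijn's identity reads
$$
\int_0^a\mathcal I(m*\Gamma_r)\,dr=\mathcal S(m)-\mathcal S(m*\Gamma_a).\tag{2.3}
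$$

A pair $(m,v)$ is *admissible* on $[1,T]$ if $m\in C([1,T];\mathcal P_2)$, if $\partial_tm-\nu\Delta m+\operatorname{div}(mv)=0$ in the sense of distributions, and if
$$
\mathcal A(m,v):=\int_1^T\Big(\frac12\int m|v|^2+\mathcal F(m)\Big)dt<\infty .
$$
We need the following known fact; see [BKRS, Theorem 7.4.1] for the integrability and [AGS, Chapter 10] for the chain rule.

**Lemma 2.1.** *Let $\nu>0$ and let $(m,v)$ be admissible, with $\mathcal S(m(1))<\infty$. Then $\mathcal I(m)\in L^1(1,T)$, the map $t\mapsto\mathcal S(m(t))$ is absolutely continuous, and its derivative is $\int(v-\nu D\log m)\cdot Dm$.*

**Standing assumptions.** We fix $K>0$ and assume that $\mathcal N(m_0)\le K$. The terminal condition is one of the following, where $\alpha$ is defined below.

- **(T1)** $u(T)=c_Tm(T)^\theta$, with $0\le c_T\le KT$.
- **(T2)** $m(T)=m_1$, with $\mathcal N(m_1)\le K$.
- **(T3)** $m(T)=T^{-d\alpha}\rho_1(\cdot/T^\alpha)$, with $\mathcal N(\rho_1)\le K$.

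There are three regimes, each with its exponent $\alpha$ and its profile $\rho_*$.

- **(R)** *Repulsive:* $\nu=0$, or $\nu>0$ and $d\theta<2$. Here $\alpha=2/(2+d\theta)$ and $\rho_*(y)=\big(r_*-\frac{\alpha(1-\alpha)}2|y|^2\big)_+^{1/\theta}$, where $r_*$ is fixed by $\int\rho_*=1$.
- **(C)** *Critical:* $\nu>0$ and $d\theta=2$. Here $\alpha=1/2$ and $\rho_*$ is the unique minimizer of $\frac{\nu^2}2\mathcal I+\frac18\mathcal V+\mathcal F$ on $\mathcal P_2$ (see Lemma 3.5).
- **(D)** *Diffusive:* $\nu>0$ and $d\theta>2$. Here $\alpha=1/2$ and $\rho_*=\Gamma_\nu$.

We set
$$
\beta=2\alpha-1,\qquad\lambda=\alpha(1-\alpha),\qquad\gamma=d\theta\alpha+\beta-1.
$$
Thus $\gamma=0$ in (R) and (C), $\gamma>0$ in (D), and $\beta\ge0$ whenever $\nu>0$. The drift associated with $m_*$ is $v_*=\alpha x/t$ in (R), and $v_*=x/(2t)+\nu D\log m_*$ in (C) and (D). In (D) this gives $v_*=0$.

The constants $c,C,T_0>0$ depend only on $d,\nu,\theta,K$ and on the exponents we choose. We always assume $T\ge T_0$.

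## 3. The time dependent problem

### 3.1. Solutions of the MFG system

We use the variational notion of solution, which is customary for local couplings [LL, CGPT, OPS].

**Definition 3.1.** An *equilibrium* is an admissible pair with $m(1)=m_0$ which minimizes $\mathcal A(m,v)+c_T\mathcal F(m(T))$ in case (T1). In cases (T2) and (T3), it minimizes $\mathcal A$ among the pairs with the prescribed final density.

The link with (1.1) is the Lasry–Lions identity. Let $(u,m)$ solve (1.1), with $u$ smooth with bounded derivatives, and let $(m',v')$ be admissible. Testing the equations of $m$ and $m'$ with $u$ gives
$$
\mathcal A(m',v')-\mathcal A(m,-Du)=\int_1^T\Big(\frac12\int m'|v'+Du|^2+\mathcal B(m'|m)\Big)dt-\Big[\int u\,(m'-m)\Big]_1^T.\tag{3.1}
$$
Hence $(m,-Du)$ is an equilibrium.

The set of competitors is not empty: take $v=0$ in case (T1), and use Proposition 3.6 in the other cases. The action is convex and lower semicontinuous in $(m,mv)$, so an equilibrium exists by the direct method. Strict convexity shows that $m$ is unique, and then that $v$ is unique $m$-a.e.

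### 3.2. Long-time behavior

**Theorem 3.2.** *There are $\kappa_1,\kappa_2>0$ such that the equilibrium $(m,v)$ satisfies, for $1\le t\le T/4$,*
$$
\|m(t)-m_*(t)\|_{1}+\frac{W_2(m(t),m_*(t))}{t^{\alpha}}+\Big(\frac1{t^\beta}\int_t^{2t}\!\!\int m|v-v_*|^2\Big)^{1/2}\le C\big(t^{-\kappa_1}+(t/T)^{\kappa_2}\big).
$$
*If $\nu=0$, any $\kappa_1<\alpha$ and $\kappa_2<1-\alpha$ are allowed.*

**Remark 3.3.** The thresholds $\alpha$ and $1-\alpha$ cannot be raised. Perturbing an equilibrium by time dependent translations shows that its barycenter is affine in $t$, and constant in case (T1). If $m_0$ is not centered, the second term on the left is therefore at least $ct^{-\alpha}$ in case (T1). If $m_0$ is centered and $\rho_1$ is not, this term is at least $c(t/T)^{1-\alpha}$ for $t\ge2$ in case (T3).

The proof occupies the remainder of this section. Its first step is a form of (3.1) in which the self-similar solution replaces $(u,m)$.

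Let $\hat w=v-\nu D\log m$, so that $\partial_tm+\operatorname{div}(m\hat w)=0$. By Lemma 2.1,
$$
\mathcal A=\mathcal A^s+\nu\mathcal S(m(T))-\nu\mathcal S(m_0),\qquad \mathcal A^s:=\int_1^T\Big(\frac12\int m|\hat w|^2+\frac{\nu^2}2\mathcal I(m)+\mathcal F(m)\Big)dt.\tag{3.2}
$$
Conversely, a solution $(m,\hat w)$ of the continuity equation with $\mathcal A^s<\infty$ defines an admissible pair. Note that $\mathcal A^s$ is invariant under time reversal.

We now change variables:
$$
\tau=\log t,\qquad y=x/t^\alpha,\qquad m=t^{-d\alpha}\rho(\tau,y),\qquad\hat w=t^{\alpha-1}\big(\alpha y+w(\tau,y)\big).
$$
Then $\partial_\tau\rho+\operatorname{div}(\rho w)=0$. A solution of this equation which is continuous in $\mathcal P_2$ will be called a *path*. Its *cost* is $\mathcal J=\int\ell\,d\tau$, where
$$
\ell=e^{\beta\tau}\Big(\frac12\int\rho|w|^2+\mathcal G_\tau(\rho)\Big),\qquad \mathcal G_\tau=\frac{\nu^2}2e^{-2\beta\tau}\mathcal I+\frac\lambda2\mathcal V+e^{-\gamma\tau}\mathcal F-c_*.
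$$
The constant $c_*$ is $(\frac\lambda2\mathcal V+\mathcal F)(\rho_*)$ in (R), $(\frac{\nu^2}2\mathcal I+\frac18\mathcal V+\mathcal F)(\rho_*)$ in (C), and $d\nu/2$ in (D).

**Lemma 3.4.** *On the time interval $[1,e^\Lambda]$,*
$$
\mathcal A^s=\int_0^\Lambda\ell\,d\tau+\frac\alpha2\Big[e^{\beta\tau}\mathcal V(\rho(\tau))\Big]_0^\Lambda+c_*\int_0^\Lambda e^{\beta\tau}d\tau.\tag{3.3}
$$
*In particular, an equilibrium minimizes the cost among the paths with the same end points, on every subinterval.*

*Proof.* The terms $\mathcal I(m)\,dt$ and $\mathcal F(m)\,dt$ become $e^{-\beta\tau}\mathcal I(\rho)\,d\tau$ and $e^{(\beta-\gamma)\tau}\mathcal F(\rho)\,d\tau$. Since $\frac d{d\tau}\mathcal V(\rho)=2\int\rho\, y\cdot w$ and $\alpha^2-\alpha\beta=\lambda$, the kinetic term becomes
$$
\frac{e^{\beta\tau}}2\int\rho|\alpha y+w|^2=e^{\beta\tau}\Big(\frac12\int\rho|w|^2+\frac\lambda2\mathcal V\Big)+\frac\alpha2\frac d{d\tau}\big(e^{\beta\tau}\mathcal V\big).\qquad\square
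$$

The cost is convex in $(\rho,\rho w)$. By (2.2), the average of two paths, taken in these variables, has cost at most
$$
\frac{\mathcal J(\rho,w)+\mathcal J(\rho',w')}2-c\int e^{(\beta-\gamma)\tau}\|\rho^q-\rho'^q\|_2^2\,d\tau.\tag{3.4}
$$
The next lemma shows that $\ell\ge0$, and that $\ell$ controls the distance to the profile.

**Lemma 3.5.** *In regime (R), $\mathcal G_\tau=\frac{\nu^2}2e^{-2\beta\tau}\mathcal I+G$, where*
$$
G(\rho)=\mathcal B(\rho|\rho_*)+\int\Big(\frac\lambda2|y|^2-r_*\Big)_+\rho,\qquad \|\rho-\rho_*\|_1^2\le C\|\rho^q-\rho_*^q\|_2^2\le CG(\rho).\tag{3.5}
$$
*In regime (C),*
$$
\mathcal G_\tau(\rho)=\frac{\nu^2}2\mathcal I(\rho|\rho_*)+\mathcal B(\rho|\rho_*),\qquad\mathcal B(\rho|\rho_*)\le C\,\mathcal I(\rho|\rho_*).\tag{3.6}
$$
*In regime (D), $\mathcal G_\tau(\rho)=\frac{\nu^2}2\mathcal I(\rho|\rho_*)+e^{-\gamma\tau}\mathcal F(\rho)$.*

*In (C) and (D), $\rho_*$ is smooth and positive, tends to $0$ at infinity and satisfies $-\log\rho_*\le C(1+|y|^2)$. Moreover, for some $k_0>0$,*
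$$
2k_0\,\mathcal H(\rho|\rho_*)\le\mathcal I(\rho|\rho_*).\tag{3.7}
$$

*Proof.* In (R), the formula for $G$ follows from $\rho_*^\theta=r_*-\frac\lambda2|y|^2+(\frac\lambda2|y|^2-r_*)_+$. We have $\|\rho-\rho_*\|_1=2\int(\rho_*-\rho)_+$, and $(\rho_*-\rho)_+\le C\rho_*^{1-q}|\rho_*^q-\rho^q|$ on $\{\rho_*>0\}$. The function $\rho_*^{2-2q}=\rho_*^{1-\theta}$ is integrable on this set, because $(1-\theta)/\theta>-1$. The Cauchy–Schwarz inequality and (2.2) then give (3.5).

In (D), the formula is obtained by expanding the square, and (3.7) is the Gaussian logarithmic Sobolev inequality.

We turn to (C). The space $\Sigma=\{\psi\in H^1:|y|\psi\in L^2\}$ embeds compactly in $L^2$. Hence a minimizer $\rho_*=\varphi^2$ exists, and it is unique by strict convexity. For some $\omega\in\mathbb R$,
$$
-2\nu^2\Delta\varphi+(V-\omega)\varphi=0,\qquad V=|y|^2/8+\rho_*^\theta.
$$
Since $-2\nu^2\Delta\varphi\le\omega\varphi$ and $\varphi\in L^2$, the function $\varphi$ is bounded and tends to $0$ at infinity. It is then positive and smooth. For $k$ large, $e^{-k|y|^2}$ is a subsolution outside a ball, where $V>\omega$. The maximum principle gives $\varphi\ge ce^{-k|y|^2}$.

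Integration by parts and a cutoff argument give
$$
Q(\psi):=\int\big(2\nu^2|D\psi|^2+(V-\omega)\psi^2\big)=2\nu^2\int\varphi^2|D(\psi/\varphi)|^2\qquad(\psi\in L^2),
$$
both sides being finite exactly when $\psi\in\Sigma$. In particular $Q(\sqrt\rho)=\frac{\nu^2}2\mathcal I(\rho|\rho_*)$. Together with $Q(\varphi)=0$, this yields the equality in (3.6).

The operator associated with $Q$ has a compact resolvent, and its kernel is $\mathbb R\varphi$. Thus
$$Q(\psi)\ge c\|\psi-\langle\psi,\varphi\rangle\varphi\|_2^2,$$
which is a Poincaré inequality for $\rho_*$. Take $\psi=\sqrt\rho$ and $z=\psi-\varphi$. As $\langle\psi,\varphi\rangle\in[0,1]$, we get $\|z\|_2^2\le2(1-\langle\psi,\varphi\rangle^2)\le CQ(\psi)$. As $Q(z)=Q(\psi)$, we also get $\|Dz\|_2^2\le CQ(\psi)$.

By homogeneity, the integrand of $\mathcal B(\rho|\rho_*)$ is at most $C(\varphi^{2\theta}z^2+|z|^{2+2\theta})$. Since $\theta=2/d$, the Gagliardo–Nirenberg inequality reads
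$$\int|z|^{2+2\theta}\le C\|Dz\|_2^2\|z\|_2^{2\theta}.$$
As $\|z\|_2\le2$, this proves the inequality in (3.6).

Finally we argue as in [DS]. By (2.1), the Gagliardo–Nirenberg inequality applied to $\sqrt\rho$, and the lower bound on $\varphi$,
$$
\mathcal H(\rho|\rho_*)\le\mathcal S(\rho)+C(1+\mathcal V(\rho))\le C(1+\mathcal I(\rho)+\mathcal V(\rho))\le C(1+\mathcal I(\rho|\rho_*)).
$$
This is a defective logarithmic Sobolev inequality. Combined with a Poincaré inequality it implies the tight one [BGL, Proposition 5.1.3], which is (3.7). $\square$

The end terms will be measured by
$$
g_\tau(\rho)=\begin{cases}e^{\beta\tau}G(\rho)&\text{in (R)},\\ \nu^2k_0\mathcal H(\rho|\rho_*)&\text{in (C)},\\ \nu^2k_0\mathcal H(\rho|\rho_*)+e^{-\gamma\tau}\mathcal F(\rho)&\text{in (D)}.\end{cases}
$$
Along a path we write $g(\tau)=g_\tau(\rho(\tau))$. Lemma 3.5 and (2.1) give
$$
0\le g\le\ell\quad\text{a.e.},\qquad g_\tau(\rho)\le Ce^{\beta\tau}(1+\mathcal N(\rho)).\tag{3.8}
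$$
The central construction is the following one. It is proved in Section 4.

**Proposition 3.6.** *There are constants $A,B,\delta>0$, $L\ge4$ and $C_0\ge0$, with $\beta B<1$ and $\beta A>-1$, and a reference path $(\rho_*^\tau)_{\tau\ge0}$ on which $\mathcal N$ is bounded, such that the following holds.*

*(i) If $\tau_1\ge0$ and $g_{\tau_1}(\rho_1)<\infty$, there is a path on $[\tau_1,\infty)$ which starts from $\rho_1$, equals $\rho_*^\tau$ for $\tau\ge\tau_1+L/2$, and costs at most $Ag_{\tau_1}(\rho_1)+C_0e^{-\delta\tau_1}$.*

*(ii) If $\tau_2\ge L/2$ and $g_{\tau_2}(\rho_2)<\infty$, there is a path on $[\tau_2-L/2,\tau_2]$ from $\rho_*^{\tau_2-L/2}$ to $\rho_2$ which costs at most $Bg_{\tau_2}(\rho_2)+C_0e^{-\delta\tau_2}$.*

*(iii) For every $\rho$ and every $\tau\ge0$, $W_2^2(\rho,\rho_*)\le Ce^{-\beta\tau}g_\tau(\rho)$.*

*If $\nu=0$, then $C_0=0$, and $A$ and $B$ can be taken arbitrarily close to $1/(1-\alpha)$ and $1/\alpha$.*

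When $\nu>0$ we have $\beta\ge0$, so we may and do enlarge $A$ to ensure that $A\ge2/\delta$.

We also need two consequences of minimality with respect to changes of time.

**Lemma 3.7.** *In regime (R), let $(\rho,w)$ minimize the cost on $[0,\Lambda]$ among the paths with the same end points. Then*
$$
\|\rho(\tau)-\rho_*\|_1^2\le Ce^{-\beta\tau}\int_{\tau-1}^{\tau+1}\ell\qquad(1\le\tau\le\Lambda-1).\tag{3.9}
$$
*If $\nu=0$ and $k:=\ell-g$, then $(g-k)'=\beta\ell$ in the sense of distributions.*

*Proof.* Let $\zeta\in C_c^\infty(0,\Lambda)$. For small $h$, let $\chi_h=\mathrm{id}+h\zeta$ and $\psi_h=\chi_h^{-1}$. The path $(\rho\circ\chi_h,\ \chi_h'\,w\circ\chi_h)$ has the same end points as $\rho$, and its cost is
$$
\phi(h)=\int_0^\Lambda\Big[\frac{e^{\beta\psi_h}}{2\psi_h'}\int\rho|w|^2+\psi_h'\Big(e^{\beta\psi_h}G(\rho)+\frac{\nu^2}2e^{-\beta\psi_h}\mathcal I(\rho)\Big)\Big]d\tau.
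$$
The function $\phi$ is smooth and minimal at $0$. If $\nu=0$, the equality $\phi'(0)=0$ reads $\int(\zeta'(k-g)-\beta\zeta\ell)=0$, which is the last claim.

Now fix $\tau$. Take for $\zeta$ a translate of a fixed cutoff function, supported in $(\tau-1,\tau+1)$ and equal to $1$ on $I=[\tau-\frac12,\tau+\frac12]$. Let $X=e^{-\beta\tau}\int_{\tau-1}^{\tau+1}\ell$. The three terms in $\phi$ are nonnegative, so $|\phi''|\le Ce^{\beta\tau}X$ and
$$\phi(h)-\phi(0)\le Ch^2e^{\beta\tau}X.$$
The average of the two paths costs at least $\phi(0)$. Hence (3.4) gives
$$
\int_I\|\rho^q(\sigma+h)-\rho^q(\sigma)\|_2^2\,d\sigma\le Ch^2X.
$$
Together with (3.5), this bounds $\rho^q-\rho_*^q$ by $C\sqrt X$ in $H^1(I;L^2)$, and so in $L^\infty(I;L^2)$. Thus $\|\rho(\sigma)-\rho_*\|_1^2\le CX$ for a.e. $\sigma\in I$. The bound extends to $\sigma=\tau$, since $\rho$ is narrowly continuous and the total variation is lower semicontinuous. $\square$

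From now on, $\Lambda=\log T$ in cases (T1) and (T3), and $\Lambda=\log\frac{T+1}2$ in case (T2).

**Proposition 3.8.** *The equilibrium satisfies, for $0\le\tau\le\Lambda-L$,*
$$
\int_\tau^{\tau+L}\ell\le C\big(e^{-\tau/A}+e^{\beta\Lambda}e^{-(\Lambda-\tau)/B}\big).\tag{3.10}
$$
*If $\nu=0$, the rates $1/A$ and $1/B$ can both be replaced by any number smaller than $1$.*

*Proof.* **Step 1: interior times.** Let $0\le\tau_1\le\tau_2-L$ and $\tau_2\le\Lambda$. Replace the equilibrium on $[\tau_1,\tau_2]$ by the path of Proposition 3.6(i) up to time $\tau_2-L/2$, followed by that of (ii). Lemma 3.4 gives
$$
\int_{\tau_1}^{\tau_2}\ell\le Ag(\tau_1)+Bg(\tau_2)+2C_0e^{-\delta\tau_1}.\tag{3.11}
$$

**Step 2: the terminal time.** We claim that, for $0\le\tau_1\le\Lambda-L$,
$$
\int_{\tau_1}^{\Lambda}\ell\le Ag(\tau_1)+C_1e^{\beta\Lambda}+2C_0e^{-\delta\tau_1}.\tag{3.12}
$$
In case (T3), this follows from (3.11) and (3.8).

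In case (T1), (3.2) and (3.3) show that the equilibrium minimizes $\int_0^\Lambda\ell+\Psi(\rho(\Lambda))$, where
$$
\Psi=\frac\alpha2e^{\beta\Lambda}\mathcal V+\nu\mathcal S+\frac{c_T}Te^{(\beta-\gamma)\Lambda}\mathcal F.
$$
Recall that $\beta\ge0$ if $\nu>0$. By (2.1), $\Psi\ge-Ce^{\beta\Lambda}$ and $\Psi(\rho_*^\Lambda)\le Ce^{\beta\Lambda}$. Comparison with the path of Proposition 3.6(i) gives (3.12).

In case (T2), we also rescale the reversed curve $m(T+1-t)$, $1\le t\le e^\Lambda$. We denote the corresponding objects by $\check\rho,\check\ell,\check g$. Then $\check\rho(0)=m_1$ and $\check\rho(\Lambda)=\rho(\Lambda)$. Up to a constant, the action on $[1,T]$ is
$$\int_0^\Lambda(\ell+\check\ell)+\alpha e^{\beta\Lambda}\mathcal V(\rho(\Lambda)).$$
Apply Proposition 3.6(i) to the first half from time $\tau_1$, and to the second half from a time $\sigma\le\Lambda-L$. Both new paths end at $\rho_*^\Lambda$, so together they form a competitor. Since $C_0\le Ce^{\beta\Lambda}$, we obtain
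$$
\int_{\tau_1}^\Lambda\ell-Ag(\tau_1)-C_0e^{-\delta\tau_1}\le Ce^{\beta\Lambda}+p,\qquad p:=\inf_{0\le\sigma\le\Lambda-L}\Big(A\check g(\sigma)-\int_\sigma^\Lambda\check\ell\Big).
$$
The function $\Phi(\sigma)=p+\int_\sigma^\Lambda\check\ell$ satisfies $\Phi\le A\check g$ on $[0,\Lambda-L]$, and hence $\Phi\le-A\Phi'$ a.e. on this interval. Therefore
$$p\le\Phi(\Lambda-L)\le A\check g(0)e^{-(\Lambda-L)/A}\le Ce^{\beta\Lambda},$$
because $\beta+1/A>0$. This proves (3.12).

**Step 3: decay.** Let $\epsilon(\tau)=2\delta C_0e^{-\delta\tau}$ and $E(\tau)=\int_0^\tau(\ell+\epsilon)$. Set $\tilde g=g+\epsilon$ on $[0,\Lambda)$ and $\tilde g(\Lambda)=C_1e^{\beta\Lambda}/B$. We have
$$\int_{\tau_1}^\infty\epsilon=2C_0e^{-\delta\tau_1},\qquad A\epsilon(\tau_1)\ge4C_0e^{-\delta\tau_1}.$$
So (3.11) and (3.12) show that $(E,\tilde g)$ satisfies the assumptions of Lemma A.1. Since $\tilde g(0)\le C$ by (3.8), we get (3.10).

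**Step 4: the case $\nu=0$.** Here $\epsilon=0$. By Lemma 3.7, $g-k$ coincides a.e. with a function $P=\beta E+\text{const}$. Since $|P|\le E'$ a.e. and $P'=\beta E'$, estimate (3.10) yields
$$
|P(0)|\le C\big(E(L)-E(0)\big)\le C,\qquad|P(\Lambda)|\le C\big(E(\Lambda)-E(\Lambda-L)\big)\le Ce^{\beta\Lambda}.
$$
Here we used $-1/A<\beta<1/B$. Lemma A.2 now gives (3.10) with the rates $2/A+\beta$ and $2/B-\beta$. Both tend to $1$ as $A\to1/(1-\alpha)$ and $B\to1/\alpha$. $\square$

*Proof of Theorem 3.2.* Let $\tau=\log t$, so that $\tau+\log2\le\Lambda$. Choose an interval $J\subset[0,\Lambda]$ of length $L$ which contains $[\tau-1,\tau+1]\cap[0,\Lambda]$. By Proposition 3.8,
$$
X:=e^{-\beta\tau}\int_J\ell\le C\big(t^{-2\kappa_1}+(t/T)^{2\kappa_2}\big),
$$
with $2\kappa_1=\beta+1/A>0$ and $2\kappa_2=1/B-\beta>0$. If $\nu=0$, we can take any $2\kappa_1<1+\beta=2\alpha$ and any $2\kappa_2<1-\beta=2(1-\alpha)$. It remains to estimate the three terms of the theorem.

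*The drift.* At time $s=e^\sigma$, the difference $v-v_*$ equals $s^{\alpha-1}(w+\nu e^{-\beta\sigma}D\log\rho)$ in (R), and $s^{-1/2}(w+\nu D\log(\rho/\rho_*))$ in (C) and (D). Hence $\int_t^{2t}\int m|v-v_*|^2\le4\int_J\ell$.

*The Wasserstein distance.* Choose $\sigma\in J$ with $g(\sigma)\le\int_J\ell$. Proposition 3.6(iii) gives $W_2^2(\rho(\sigma),\rho_*)\le CX$. Moreover $W_2^2(\rho(\tau),\rho(\sigma))\le L\int_J\int\rho|w|^2\le CX$.

*The $L^1$ norm.* In (R) we use (3.9). If $\tau<1$ or $\tau>\Lambda-1$ there is nothing to prove, since the norm is at most $2$ and the right-hand side in the theorem is bounded below.

In (C) and (D), the function $-\log\rho_*$ tends to $+\infty$ at infinity, and its gradient $D\log(\rho/\rho_*)-D\log\rho$ belongs to $L^2(\rho\,dy\,d\tau)$. We test the continuity equation with $\min(-\log\rho_*,n)$, let $n\to\infty$ and use Lemma 2.1. This gives
$$
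\Big|\frac d{d\tau}\mathcal H(\rho|\rho_*)\Big|=\Big|\int\rho\,w\cdot D\log\frac\rho{\rho_*}\Big|\le C\ell.
$$
Thus $\mathcal H(\rho(\tau)|\rho_*)\le Cg(\sigma)+C\int_J\ell\le CX$, and Pinsker's inequality completes the proof. $\square$

## 4. Estimates for connecting paths

This section contains the proof of Proposition 3.6.

### 4.1. The repulsive regime without noise

Let $G(\rho)<\infty$ and $W=W_2(\rho,\rho_*)$. Let $(\mu^s)_{s\in[0,1]}$ be the Wasserstein geodesic from $\rho_*$ to $\rho$. The functional $\mathcal F$ is convex along this geodesic [McC], and
$$\mathcal V(\mu^s)=(1-s)\mathcal V(\rho_*)+s\mathcal V(\rho)-s(1-s)W^2.$$
Therefore
$$
0\le G(\mu^s)\le sZ+\frac\lambda2s^2W^2,\qquad Z:=G(\rho)-\frac\lambda2W^2.\tag{4.1}
$$
Dividing by $s$ and letting $s\to0$ gives $Z\ge0$. This proves (iii) throughout regime (R), and it also shows that $G(\mu^s)\le G(\rho)$.

Let $s:[0,\infty)\to[0,1]$ be Lipschitz, with $s(0)=1$. In (i) we use the path $\mu(\tau)=\mu^{s(\tau-\tau_1)}$ built from $\rho=\rho_1$. In (ii) we use $\mu(\tau)=\mu^{s(\tau_2-\tau)}$ built from $\rho=\rho_2$. Their speed is $|s'|W$. By (4.1), their cost is at most
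$$
e^{\beta\tau_i}\Big(J_1Z+J_2\frac\lambda2W^2\Big)\le\max(J_1,J_2)\,g_{\tau_i}(\rho_i),
$$
where
$$
J_1=\int_0^\infty e^{\pm\beta\sigma}s\,d\sigma,\qquad J_2=\int_0^\infty e^{\pm\beta\sigma}\Big(s^2+\frac{s'^2}\lambda\Big)d\sigma,
$$
with the sign $+$ in (i) and the sign $-$ in (ii).

For $s=e^{-\alpha\sigma}$ and the sign $+$, one finds $J_1=J_2=1/(1-\alpha)$. For $s=e^{-(1-\alpha)\sigma}$ and the sign $-$, one finds $J_1=J_2=1/\alpha$.

We replace $s$ by $\min\{1,((1+2\varepsilon)s-\varepsilon)_+\}$. The new function equals $1$ on an interval $[0,\sigma_0]$ and vanishes on $[L/2,\infty)$, for some $\sigma_0>0$ and $L\ge4$. By dominated convergence, $J_1$ and $J_2$ change by an arbitrarily small amount when $\varepsilon$ is small. Since $\beta<\alpha$ and $-\beta<1-\alpha$, the conditions $\beta B<1$ and $\beta A>-1$ hold. This proves the proposition for $\nu=0$, with $\rho_*^\tau=\rho_*$.

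### 4.2. The repulsive regime with noise

Now $\beta>0$. Geodesics do not control the Fisher information, so we regularize the paths of Subsection 4.1. The error is estimated through the entropy.

**Lemma 4.1.** *For every $\mu\in\mathcal P_2$ and every $a\in(0,1]$,*
$$
a\,\mathcal I(\mu*\Gamma_a)\le\int_0^a\mathcal I(\mu*\Gamma_r)\,dr\le C(G(\mu)+a)^{1/4}.\tag{4.2}
$$

*Proof.* Convolution decreases $\mathcal F$, so that
$$
G(\mu*\Gamma_a)\le G(\mu)+\lambda da.\tag{4.3}
$$
In view of (2.3), it suffices to prove that $|\mathcal S(\rho)-\mathcal S(\rho_*)|\le CG(\rho)^{1/4}$ for every $\rho$. If $G(\rho)\ge1$, this follows from (2.1).

Assume that $G(\rho)\le1$ and let $f=|\rho-\rho_*|$. By (3.5), $\int(1+|y|^2)f\le CG(\rho)^{1/2}$. With $\eta=1/(d+2)$ we have $|1+\log s|\le C(s^{-\eta}+s^{\theta/2})$. Integrating this bound and applying Hölder's inequality, we obtain
$$
\begin{aligned}
|\mathcal S(\rho)-\mathcal S(\rho_*)|&\le C\int\big(f^{1-\eta}+f(\rho+\rho_*)^{\theta/2}\big)\\
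&\le C\Big(\int(1+|y|^2)f\Big)^{1-\eta}+C\|f\|_1^{1/2}\Big(\int(\rho+\rho_*)^{1+\theta}\Big)^{1/2}\le CG(\rho)^{1/4}.\qquad\square
\end{aligned}
$$

Let $(\mu,w^0)$ be one of the two paths of Subsection 4.1, and let
$$\ell^0=e^{\beta\tau}\Big(\frac12\int\mu|w^0|^2+G(\mu)\Big).$$
We set
$$
\delta=\beta/8,\qquad a(\tau)=e^{-(\beta+\delta)\tau},\qquad\hat a(\tau)=a(\tau)\min\{1,|\tau-\tau_i|/\sigma_0\},
$$
and define
$$
\rho=\mu*\Gamma_{\hat a},\qquad\rho w=(\mu w^0)*\Gamma_{\hat a}-\hat a'D\rho,\qquad\rho_*^\tau=\rho_* *\Gamma_{a(\tau)}.
$$
Then $(\rho,w)$ solves the continuity equation, $\rho(\tau_i)=\rho_i$, and $\rho(\tau)=\rho_*^\tau$ when $|\tau-\tau_i|\ge L/2$. Since $|\hat a'|\le Ce^{-\beta\tau}$, Jensen's inequality and (4.3) give, for any $\eta>0$,
$$
\ell\le(1+\eta)\ell^0+\lambda d\,e^{-\delta\tau}+C_\eta e^{-\beta\tau}\mathcal I(\rho).\tag{4.4}
$$

Write $g_i=g_{\tau_i}(\rho_i)$. For $|\tau-\tau_i|\ge\sigma_0$, inequality (4.2) yields
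$$
e^{-\beta\tau}\mathcal I(\rho)\le Ce^{\delta\tau}\big(G(\mu(\tau))+a(\tau)\big)^{1/4}\le Ce^{-\delta\tau}\big(1+g_i^{1/4}\mathbf 1_{\{|\tau-\tau_i|\le L/2\}}\big).
$$
For $|\tau-\tau_i|\le\sigma_0$, we have $\mu=\rho_i$ and $\hat a(\tau)\ge c\,a(\tau_i)|\tau-\tau_i|$. The monotonicity of $\mathcal I$ along the heat flow and (4.2) give
$$
\int_{|\tau-\tau_i|\le\sigma_0}e^{-\beta\tau}\mathcal I(\rho)\,d\tau\le\frac{Ce^{-\beta\tau_i}}{a(\tau_i)}\int_0^{a(\tau_i)}\mathcal I(\rho_i*\Gamma_r)\,dr\le Ce^{-\delta\tau_i}(1+g_i^{1/4}).
$$
Integrating (4.4) and using Young's inequality, we find that the cost is at most
$$\big((1+\eta)\max(J_1,J_2)+\eta\big)g_i+C_\eta e^{-\delta\tau_i}.$$
For small $\eta$ the condition $\beta B<1$ is preserved, and (i) and (ii) follow.

### 4.3. The critical and diffusive regimes

Here $\beta=0$, and we take $\rho_*^\tau=\rho_*$. Let $(P_s)$ be the Markov semigroup generated by $\Delta+D\log\rho_*\cdot D$, which is symmetric in $L^2(\rho_*)$. For $H:=\mathcal H(\rho|\rho_*)<\infty$, the densities $\rho^s=\rho_*P_s(\rho/\rho_*)$ solve
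$$\partial_s\rho^s=\operatorname{div}\big(\rho^sD\log(\rho^s/\rho_*)\big).$$
The entropy dissipation inequality and (3.7) give [BGL, Chapter 5]
$$
\int_s^\infty\mathcal I(\rho^r|\rho_*)\,dr\le\mathcal H(\rho^s|\rho_*)\le e^{-2k_0s}H.
$$
By Fubini's theorem, $\int_0^\infty e^{k_0s}\mathcal I(\rho^s|\rho_*)\,ds\le2H$.

We run this flow in finite time. Let $s(\sigma)=-k_0^{-1}\log(1-k_0\sigma)$ for $0\le\sigma<1/k_0$, so that $s'=e^{k_0s}\ge1$. The path $\sigma\mapsto\rho^{s(\sigma)}$ has velocity $w=-s'D\log(\rho^s/\rho_*)$ and reaches $\rho_*$ at time $1/k_0$. Moreover,
$$
\int_0^{1/k_0}\!\!\int\rho^{s(\sigma)}|w|^2\,d\sigma\le2H,\qquad\int_0^{1/k_0}\mathcal I(\rho^{s(\sigma)}|\rho_*)\,d\sigma\le H.\tag{4.5}
$$
The first bound proves (iii). We extend the path by $\rho_*$ and take $L\ge\max(4,2/k_0)$. We use this path for (i), and its time reversal for (ii).

In (C), the cost is at most $CH$ by (3.6) and (4.5), and $\delta$ is arbitrary.

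In (D), we must add the integral of $e^{-\gamma\tau}\mathcal F$. By Mehler's formula, $\rho^s$ is obtained from $\rho$ by a dilation of ratio $e^{-s/(2\nu)}$, followed by a convolution with $\Gamma_{\nu(1-e^{-s/\nu})}$. Thus $\mathcal F(\rho^s)\le C\mathcal F(\rho)$ for $s\le1$, and $\|\rho^s\|_\infty\le C$ for $s\ge1$. The additional cost is at most $Ce^{-\gamma\tau_i}(1+\mathcal F(\rho_i))$. This gives (i) and (ii) with $\delta=\gamma$, and completes the proof of Proposition 3.6. $\square$

## 5. The infinite horizon problem

When $d\theta\le2$, the self-similar solution has infinite action on $[1,\infty)$. The cost $\mathcal J$, on the other hand, can be made finite in all regimes, and it selects the limit of the equilibria.

**Theorem 5.1.** *There is a unique path on $[0,\infty)$ which starts from $m_0$ and minimizes $\int_0^\infty\ell$. Let $m^\infty$ be its density in the original variables. On every bounded time interval, $m^\infty$ solves the planning problem between its own end points. There is $\kappa>0$ such that the equilibrium $m^T$ satisfies, under any of the conditions (T1), (T2), (T3),*
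$$
\int_1^{T^\kappa}\big\|(m^T(t))^q-(m^\infty(t))^q\big\|_2^2\,dt\le CT^{-\kappa}.\tag{5.1}
$$
*Moreover, $\|m^\infty(t)-m_*(t)\|_1\le Ct^{-\kappa_1}$ for all $t\ge1$, with $\kappa_1$ as in Theorem 3.2.*

*Proof.* By Proposition 3.6(i), the infimum $\mathcal J_\infty$ is at most $C$. As $\ell\ge0$, the direct method, applied on bounded intervals, provides a minimizer $\bar\rho$. It is unique by (3.4) and by the strict convexity of the kinetic energy in $w$. The statement on the planning problem follows from Lemma 3.4.

We write $\bar\ell$ and $\bar g$ for the quantities attached to $\bar\rho$, and take $\epsilon$ as in the proof of Proposition 3.8. By minimality and Proposition 3.6(i), the function $\Phi(\tau)=\int_\tau^\infty(\bar\ell+\epsilon)$ satisfies $\Phi\le A(\bar g+\epsilon)\le-A\Phi'$ a.e. Hence
$$
\int_\tau^\infty\bar\ell\le Ce^{-\tau/A}.\tag{5.2}
$$

Let $\rho$ be the rescaled equilibrium with horizon $T$. Fix $0\le\tau\le\Lambda-3L$ and set
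$$X=e^{-\tau/A}+e^{\beta\Lambda}e^{-(\Lambda-\tau)/B}.$$
By (3.10) and (5.2), there are $\tau_1\in[\tau,\tau+1]$ and $\tau_2\in[\tau+L+1,\tau+L+2]$ such that
$$g(\tau_1)+\bar g(\tau_1)+g(\tau_2)\le CX.$$
Note also that $C_0e^{-\delta\tau}\le CX$.

Compare $\rho$ on $[0,\tau_2]$ with the path which follows $\bar\rho$ up to time $\tau_1$ and then joins $\rho(\tau_2)$ by Proposition 3.6. This gives
$$\int_0^{\tau_2}\ell\le\mathcal J_\infty+CX.$$
Next, let $\tilde\rho$ follow $\rho$ up to time $\tau_1$ and then the path of Proposition 3.6(i). Its cost on $[0,\infty)$ is at most $\mathcal J_\infty+CX$. The average of $\tilde\rho$ and $\bar\rho$ costs at least $\mathcal J_\infty$. By (3.4), with $t=e^\tau$,
$$
\int_1^t\|(m^T)^q-(m^\infty)^q\|_2^2=\int_0^\tau e^{(\beta-\gamma)\sigma}\|\rho^q-\bar\rho^q\|_2^2\,d\sigma\le C\big(t^{-1/A}+T^{\beta-1/B}t^{1/B}\big).
$$
Since $\beta<1/B$, we obtain (5.1) by choosing for $t$ a small power of $T$.

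Along a sequence $T\to\infty$, (5.1) implies that $m^T(t)\to m^\infty(t)$ in $L^{1+\theta}$ for a.e. $t$. Passing to the limit in Theorem 3.2 gives the last claim for a.e. $t$. It extends to every $t$ by narrow continuity and lower semicontinuity. $\square$

## Appendix A. Exponential decays

The lemmas below play the role of [CMY, Appendix B]. They keep track of the two rates separately, as the weight $e^{\beta\tau}$ requires.

Let $A,B,L>0$ and $\Lambda\ge L$. Let $E:[0,\Lambda]\to\mathbb R$ be absolutely continuous, and let $g:[0,\Lambda]\to[0,\infty]$ be finite at $0$ and at $\Lambda$. We assume that $g\le E'$ a.e. and that
$$
E(\tau_2)-E(\tau_1)\le Ag(\tau_1)+Bg(\tau_2)\qquad\text{whenever }\tau_2-\tau_1\ge L.\tag{A.1}
$$

**Lemma A.1.** *For $0\le\tau\le\Lambda-L$,*
$$
E(\tau+L)-E(\tau)\le Ag(0)e^{-\tau/A}+Bg(\Lambda)e^{-(\Lambda-L-\tau)/B}.
$$

*Proof.* Let $e_0=\inf_{[0,\tau]}(E+Ag)$. By (A.1),
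$$
E+Ag\ge e_0\ \text{ on }[0,\tau],\qquad E-Bg\le e_0\ \text{ on }[\tau+L,\Lambda].\tag{A.2}
$$
Since $g\le E'$ a.e., the function $e^{\sigma/A}(E(\sigma)-e_0)$ is nondecreasing on the first interval, and $e^{-\sigma/B}(E(\sigma)-e_0)$ is nondecreasing on the second. By (A.2), $E(0)-e_0\ge-Ag(0)$ and $E(\Lambda)-e_0\le Bg(\Lambda)$. Hence
$$
E(\tau)-e_0\ge-Ag(0)e^{-\tau/A},\qquad E(\tau+L)-e_0\le Bg(\Lambda)e^{-(\Lambda-L-\tau)/B}.
$$
Subtracting gives the result. $\square$

**Lemma A.2.** *Assume in addition that $2g=E'+P$ a.e., where $P=\beta E+\mathrm{const}$, and that $a=1+\beta A/2$ and $b=1-\beta B/2$ are positive. Let $L'=\max\{L,(A+B)/\min(a,b)\}$. Then, for $0\le\tau\le\Lambda-L'$,*
$$
E(\tau+L')-E(\tau)\le C\Big[(g(0)+|P(0)|)\,e^{-(2/A+\beta)\tau}+(g(\Lambda)+|P(\Lambda)|)\,e^{-(2/B-\beta)(\Lambda-\tau)}\Big],
$$
*where $C$ depends only on $A$, $B$, $L$ and $\beta$.*

*Proof.* Let $\Phi=E(\tau+L')-E(\tau)$. The inequalities $0\le g\le E'$ give $|P|\le E'$ a.e. So there is $\tau_*\in[\tau,\tau+L']$ with $|P(\tau_*)|\le\Phi/L'$. We normalize $E$ by $E(\tau_*)=0$, so that $P=\beta E+P(\tau_*)$.

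With $e_0$ as in (A.2), set
$$Z=E+\frac A2P-e_0,\qquad Y=E-\frac B2P-e_0.$$
Then $Z'=aE'$ and $Y'=bE'$, and (A.2) becomes
$$
Z+\frac A{2a}Z'\ge0\ \text{ a.e. on }[0,\tau],\qquad Y-\frac B{2b}Y'\le0\ \text{ a.e. on }[\tau+L',\Lambda].
$$
Moreover, $Z(0)\ge-A(g(0)+|P(0)|)$ and $Y(\Lambda)\le B(g(\Lambda)+|P(\Lambda)|)$. Since $2a/A=2/A+\beta$ and $2b/B=2/B-\beta$, integration bounds $Y(\tau+L')-Z(\tau)$ by the right-hand side in the statement.

On the other hand, $E(\tau)\le0\le E(\tau+L')$, so that
$$
Y(\tau+L')-Z(\tau)=bE(\tau+L')-aE(\tau)-\frac{A+B}2P(\tau_*)\ge\frac{\min(a,b)}2\,\Phi.\qquad\square
$$

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient flows in metric spaces and in the space of probability measures*, 2nd ed., Birkhäuser, 2008.

[BCGL] J. Backhoff, G. Conforti, I. Gentil, C. Léonard, The mean field Schrödinger problem: ergodic behavior, entropy estimates and functional inequalities, *Probab. Theory Related Fields* 178 (2020).

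[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and geometry of Markov diffusion operators*, Springer, 2014.

[BGU] T. Bonnemain, T. Gobron, D. Ullmo, Universal behavior in non-stationary mean field games, *Phys. Lett. A* 384 (2020).

[BKRS] V. Bogachev, N. Krylov, M. Röckner, S. Shaposhnikov, *Fokker–Planck–Kolmogorov equations*, AMS, 2015.

[CCDE] A. Cecchin, G. Conforti, A. Durmus, K. Eichinger, The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions, arXiv preprint, 2024.

[CG] M. Cirant, D. Ghilli, Existence and non-existence for time-dependent mean field games with strong aggregation, *Math. Ann.* 383 (2022).

[CGP] Y. Chen, T. Georgiou, M. Pavon, On the relation between optimal transport and Schrödinger bridges: a stochastic control viewpoint, *J. Optim. Theory Appl.* 169 (2016).

[CGPT] P. Cardaliaguet, P. J. Graber, A. Porretta, D. Tonon, Second order mean field games with degenerate diffusion and local coupling, *NoDEA* 22 (2015).

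[CLLP] P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, Long time average of mean field games, *Netw. Heterog. Media* 7 (2012).

[CMP] P. Cardaliaguet, S. Munoz, A. Porretta, Free boundary regularity and support propagation in mean field games and optimal transport, *J. Math. Pures Appl.* 190 (2024).

[CMY] P. Cardaliaguet, R. Maillet, W. Yan, On the long-time behavior of mean field game systems with a common noise, arXiv preprint, 2025.

[CP] M. Cirant, A. Porretta, Long time behavior and turnpike solutions in mildly non-monotone mean field games, *ESAIM Control Optim. Calc. Var.* 27 (2021).

[CT] J. A. Carrillo, G. Toscani, Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity, *Indiana Univ. Math. J.* 49 (2000).

[CZ] A. Cohen, A. Zitridis, Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity, arXiv:2611.31906.

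[DS] E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984).

[GKM] M. Ghattassi, F. Kong, N. Masmoudi, Local turnpike stability for two-population second-order mean-field game systems, arXiv:2610.17103.

[HMC] M. Huang, R. Malhamé, P. Caines, Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle, *Commun. Inf. Syst.* 6 (2006).

[LL] J.-M. Lasry, P.-L. Lions, Mean field games, *Jpn. J. Math.* 2 (2007).

[McC] R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[Mu] S. Munoz, Self-similar intermediate asymptotics for first-order mean field games, arXiv preprint, 2024.

[OPS] C. Orrieri, A. Porretta, G. Savaré, A variational approach to the mean field planning problem, *J. Funct. Anal.* 277 (2019).

[Ot] F. Otto, The geometry of dissipative evolution equations: the porous medium equation, *Comm. Partial Differential Equations* 26 (2001).

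[PS] A. Prosinski, F. Santambrogio, Global-in-time regularity via duality for congestion-penalized mean field games, *Stochastics* 89 (2017).
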